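\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PM}{\mathcal{M}_n}
\newcommand{\HC}{\mathcal{H}_n}
\newcommand{\SF}{\mathcal{S}_{k,n}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\df}{def}

\title{How fast can Maker win when the biases grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $n$ and every bias $a=a(n)$, we determine the exact number of rounds that Maker needs in the $(a:a)$ perfect matching and Hamilton cycle games on $K_n$. This was known for constant $a$. For the $(a:b)$ games, with $b$ up to $1-\varepsilon$ times the threshold bias, we show that Breaker delays Maker by $\frac{b\ln a}{4a^2}+O(1+b/a^2)$ rounds. The case $a=1$ answers a question of Mikala\v{c}ki and Stojakovi\'c. We also find the exact duration of the fair star factor game with constant bias, answering a question of Clemens and Mikala\v{c}ki.
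\end{abstract}

\section{Introduction}

Let $\F$ be a family of subgraphs of $K_n$. The $(a:b)$ \emph{Maker-Breaker game} $\F$ is played in rounds. In each round Breaker claims $b$ free edges of $K_n$, and then Maker claims $a$ free edges. Maker wins once her graph contains a member of $\F$. We write $\tau_{\F}(a:b)$ for the least number of rounds within which she can force a win, and put $\tau_{\F}(a:b)=\infty$ if she cannot. The game is \emph{fair} if $a=b$. We consider the family $\PM$ of matchings of size $\lfloor n/2\rfloor$, the family $\HC$ of Hamilton cycles and, for $k\mid n$, the family $\SF$ of factors consisting of $k$-vertex stars. Throughout, $n$ is large.

Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} proved that $\tau_{\PM}(1:1)$ equals $n/2+1$ for even $n$ and $\lfloor n/2\rfloor$ for odd $n$. Hefetz and Stich~\cite{HS} proved that $\tau_{\HC}(1:1)=n+1$. Clemens and Mikala\v{c}ki~\cite{CM} determined $\tau_{\PM}(a:a)$ and $\tau_{\HC}(a:a)$ when $a$ is fixed and $n\ge n_0(a)$. Our first two theorems remove this restriction. They show that the formulas of~\cite{CM} hold for as long as Maker wins at all.

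\begin{theorem}\label{thm:PM}
For every large enough $n$ and every $a\ge1$,
\[
\tau_{\PM}(a:a)=
\begin{cases}
\infty, & \text{if $n$ is even and $a\ge n-1$, or $n$ is odd and $a\ge 2n-3$,}\\
n/2+1, & \text{if $n$ is even and $a=1$,}\\
\lceil \lfloor n/2\rfloor/a\rceil, & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:Ham}
For every large enough $n$ and every $a\ge1$,
\[
\tau_{\HC}(a:a)=
\begin{cases}
\infty, & \text{if $a\ge n-3$,}\\
n/a+1, & \text{if $a=1$, or $a=2$ and $n$ is even,}\\
\lceil n/a\rceil, & \text{otherwise.}
\end{cases}
\]
\end{theorem}

Less is known when the game is not fair. For $a=1$, the largest $b$ for which Maker wins is $(1+o(1))n/\ln n$, by results of Chv\'atal and Erd\H{o}s~\cite{CE} and Krivelevich~\cite{K}. For general $a$, Fouadi, El Ouali and Srivastav~\cite{FES} showed that the threshold of the Hamilton cycle game is $(1+o(1))an/(a+\ln n)$, and that above it Breaker can isolate a vertex.

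Concerning the duration, Mikala\v{c}ki and Stojakovi\'c~\cite{MS} proved that
\[
b/4\le\tau_{\PM}(1:b)-n/2=O(b\ln b)
\qquad\text{and}\qquad
b/2\le \tau_{\HC}(1:b)-n=O(b^2\ln^5n).
\]
Their upper bounds hold for $2\le b\le cn/\ln n$ and $b\le c\sqrt{n/\ln^5n}$ respectively, where $c>0$ is small. The second improves to $O(b^2\ln b)$ when $2\le b=o(\ln n/\ln\ln n)$. They asked whether both differences are linear in $b$. Br\"ustle, Clusiau, Narayan, Ndiaye, Reed and Seamone~\cite{B1,B2} showed that both are $o(n)$ for $b$ up to $(1-o(1))n/\ln n$. We prove the following for arbitrary $a$.

\begin{theorem}\label{thm:ab}
For every $\varepsilon\in(0,1)$ there is $C$ such that the following holds for every large enough $n$. Let $\F=\HC$ and $N=n$, or let $n$ be even, $\F=\PM$ and $N=n/2$. For all $a,b\ge1$ with $b\le(1-\varepsilon)\frac{an}{a+\ln n}$,
\[
\left|\tau_{\F}(a:b)-\frac Na-\frac{b\ln a}{4a^2}\right|\le C\left(1+\frac b{a^2}\right).
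\]
\end{theorem}

Together with the lower bounds above, the case $a=1$ answers the question from~\cite{MS}: for all $b\le(1-\varepsilon)n/\ln n$,
\[
\tau_{\PM}(1:b)=n/2+\Theta(b)\quad(n\text{ even})
\qquad\text{and}\qquad
\tau_{\HC}(1:b)=n+\Theta(b).
\]
When $a\to\infty$, the theorem determines the delay asymptotically, provided the delay tends to infinity.

For star factors, put $N_k=(k-1)n/k$. It was shown in~\cite{CM} that, for fixed $a$ and $k\ge3$,
\begin{equation}\label{eq:CM}
\lceil N_k/a\rceil\le\tau_{\SF}(a:a)\le\lfloor N_k/a\rfloor+1.
\end{equation}
For $k=3$ the lower bound is attained, by the result on path factors in the same paper. Its authors asked for which pairs $(a,k)$ an extra round is needed.

\begin{theorem}\label{thm:star}
Let $a\ge1$ and $k\ge3$. For every large enough $n$ divisible by $k$,
\[
\tau_{\SF}(a:a)=
\begin{cases}
N_k/a+1, & \text{if $k\ge4$, $a<k$ and $a\mid N_k$,}\\
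\lceil N_k/a\rceil, & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\textbf{Strong games.} In the strong version of a game, the winner is whoever completes a member of $\F$ first. As observed in~\cite{FH,CM}, a strategy of Maker that meets the trivial lower bound on the duration also wins the strong game for the first player. Our theorems therefore give such strategies in the $(a:a)$ Hamilton cycle game for all $3\le a\le n-4$, in the perfect matching game for all $2\le a\le n-2$, and in the star factor game for fixed $a\ge k$.

\medskip
\textbf{Notation and terminology.} We write $M$ and $B$ for the current graphs of Maker and Breaker. For a vertex set $U$, $e_B(U)$ is the number of Breaker's edges inside $U$, and $d_B(v,U)$ is the number of his edges from $v$ to $U$. The set $N_G[S]$ consists of $S$ and all its neighbours in $G$. We put $x_+=\max\{x,0\}$.

A move of Maker consists of $a$ \emph{steps}. An edge is \emph{available} if it is not in $B$. Our strategies tell Maker to \emph{take} available edges. If she already owns the edge, or if a step is not needed, she claims any free edge and ignores it. The strategies also work when Breaker claims fewer edges than allowed, so we need not consider the board running out.

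To treat both games together, put $\kappa=1$ for perfect matchings (with $n$ even) and $\kappa=2$ for Hamilton cycles, so that $N=\kappa n/2$. A \emph{skeleton} is a spanning forest $F$ of $K_n$ of maximum degree at most $\kappa$. The \emph{deficiency} of a vertex is $\df(v)=\kappa-d_F(v)$, and $v$ is \emph{open} if $\df(v)>0$. The total deficiency is $2(N-e(F))$. A \emph{completion} of $F$ is a perfect matching, respectively a Hamilton cycle, of $K_n$ that contains $F$.

\medskip
Section~\ref{sec:pre} contains two tools. Theorems~\ref{thm:PM}--\ref{thm:star} are proved in Sections~\ref{sec:PM}--\ref{sec:star}, in this order, and Section~\ref{sec:end} lists some open problems.

\section{Preliminaries}\label{sec:pre}

Both statements below remove Breaker's edges from a completion. The first is the switching argument behind Ore's theorem~\cite{Ore}.

\begin{proposition}\label{prop:switch}
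Let $H$ be a perfect matching $(\kappa=1)$ or a Hamilton cycle $(\kappa=2)$ of $K_n$. Let $uv\in H\cap B$ with $d_B(u)+d_B(v)\le n-\kappa$. Then there is $xy\in H$ such that $ux$ and $vy$ are available and $H-uv-xy+ux+vy$ is again a perfect matching, respectively a Hamilton cycle.

In particular, if $e(B)\le n-\kappa-1$, there is a perfect matching, respectively a Hamilton cycle, all of whose edges are available.
\end{proposition}

\begin{proof}
For $\kappa=1$ there are $n-2$ ordered pairs $(x,y)$ with $xy\in H-uv$. At most $d_B(u)+d_B(v)-2\le n-3$ of them have $ux\in B$ or $vy\in B$.

For $\kappa=2$ write $H-uv=w_1\dots w_n$, with $w_1=u$ and $w_n=v$. At most $n-2$ indices $1\le i\le n-1$ have $uw_{i+1}\in B$ or $vw_i\in B$, and they include $1$ and $n-1$. For any other index let $x=w_{i+1}$ and $y=w_i$.

The last statement follows by repeated switching, since $d_B(u)+d_B(v)\le e(B)+1$.
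\end{proof}

\begin{proposition}\label{prop:complete}
Let $\kappa=2$ and $L=10^5$. Let $F$ be a skeleton, $U$ its set of open vertices, and $m=|U|$. Suppose that $e_B(U)\le300m$ and that $d_B(v,U)\le m-L$ for all $v\in U$. Then $F$ has a completion $H$ such that all edges of $H\setminus F$ are available.
\end{proposition}

\begin{proof}
Note that $m\ge L$. At most $6000$ vertices $v\in U$ satisfy $d_B(v,U)>m/10$. While one of them is open, add an available edge from it to an open vertex of another component. This is possible because at most $12000$ edges are added, while each vertex of $U$ has at least $L-1$ available edges into $U$. The resulting skeleton $F'$ has $p\ge m/2-12000\ge m/3$ components.

Choose a completion $H$ of $F'$ with the fewest Breaker's edges outside $F'$, and orient it cyclically. Suppose that an arc $uv$ of $H\setminus F'$ lies in $B$. At least $p-3>m/5$ arcs $xy$ of $H\setminus F'$ are disjoint from $uv$. At most $m/10$ of them have $ux\in B$, and at most $m/10$ have $vy\in B$. For any remaining arc, $H-uv-xy+ux+vy$ is a better completion, a contradiction.
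\end{proof}

\section{Fair Perfect Matching Game}\label{sec:PM}

\begin{proof}[Proof of Theorem~\ref{thm:PM}]
The case $a=1$ is in~\cite{HKSS}, so let $a\ge2$. Maker clearly needs at least $\lceil\lfloor n/2\rfloor/a\rceil$ rounds.

First let $n$ be even. If $a\ge n-1$, Breaker isolates a vertex in his first move. If $n/2\le a\le n-2$, Maker wins in one round by Proposition~\ref{prop:switch}. So let $a<n/2$, and write $n/2=(T-1)a+r$ with $1\le r\le a$. Let $U$ be the set of vertices not covered by Maker's matching.

\medskip
\textbf{Stage I.} In each of the first $T-1$ rounds Maker adds $a$ edges to her matching and, as in~\cite{CM}, restores the property $e_B(U)=0$. To do so, she chooses a set $S\subseteq U$ of size $2a$ meeting all of the at most $a$ edges of $B[U]$. Since $a\le2a-2$, Proposition~\ref{prop:switch} gives an available perfect matching of $S$, and she takes it.

\medskip
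\textbf{Stage II.} After Breaker's move in round $T$ we have $|U|=2r$ and $e_B(U)\le a$. Some perfect matching of $U$ contains at most $a-r$ of his edges. This is clear for $r=1$. For $r\ge2$ it holds because $K_{2r}$ splits into $2r-1$ perfect matchings and $(a-r+1)(2r-1)>a$.

We thus have a perfect matching of $K_n$ of which Maker lacks at most $r$ edges and Breaker owns at most $a-r$. Since $e(B)\le Ta\le n/2+a-1\le n-2$, we can remove Breaker's edges one at a time by Proposition~\ref{prop:switch}. Each switch increases the number of edges that Maker lacks by at most one. Hence she wins in round $T$.

\medskip
Now let $n$ be odd. If $a\le n-3$, Maker plays on $K_{n-1}$. If $a\ge2n-3$, Breaker isolates two vertices in his first move. For the remaining values we use the Erd\H{o}s--Gallai theorem~\cite{EG}: a graph on $n\ge 2\nu+1$ vertices with no matching of size $\nu+1$ has at most $\max\{\binom{2\nu+1}2,\binom n2-\binom{n-\nu}2\}$ edges. For $\nu=(n-3)/2$ and $n\ge9$ this maximum is $\binom n2-(2n-3)$. So for $n-2\le a\le 2n-4$ Maker wins in one round.
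\end{proof}

\section{Fair Hamilton Cycle Game}\label{sec:Ham}

When the last round leaves many steps to spare, we use Proposition~\ref{prop:upper}, which is proved independently in the next section. When it leaves few, Maker finds a whole available completion in every round and chooses her edges from it.

\begin{proof}[Proof of Theorem~\ref{thm:Ham}]
If $a\ge n-2$, Breaker wins by claiming $n-2$ edges at one vertex. If $a=n-3$, he first claims a spanning graph without isolated vertices. After Maker's reply some vertex $v$ has $d_M(v)\le1$, and he raises $d_B(v)$ to $n-2$.

Let $a_0$ be a sufficiently large absolute constant. For the finitely many $a<a_0$, the stated formula is~\cite[Theorem~1.2]{CM}. So let $a_0\le a\le n-4$, and write $n=(T-1)a+r$ with $1\le r\le a$. We must show that Maker wins in $T$ rounds.

\medskip
\textbf{Case 1: $a\le3n/4$ and $r\le0.9a$.} By Proposition~\ref{prop:upper} with $\varepsilon=1/5$, Maker wins within $n+O(\sqrt a)\le n+0.1a\le Ta$ steps.

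\medskip
\textbf{Case 2: $a\le3n/4$ and $r>0.9a$.} Maker adds $a$ edges to a skeleton $F$ in each round but the last. At the start of round $i$ it has $p=n-(i-1)a$ components, and its set $U$ of open vertices has size at least $p$. Put
\[
w=\sum_{uv\in B}\df(u)\df(v)\ \ge\ e_B(U).
\]
She ensures the following at the start of each round $i\le T$.
\begin{itemize}
\item[(H1)] $d_B(v,U)\le p/10$ for all $v\in U$.
\item[(H2)] If $i<T$, then $w\le100p$. If $i=T$, then $w\le250p$ and $|U|\ge1.8a$.
\end{itemize}
These hold for $i=1$. Breaker's move increases $w$ by at most $4a$ and each degree by at most $a$. We have $p>1.9a$ for $i<T$, and $0.9a<p\le a$ for $i=T$. So after his move $e_B(U)\le300|U|$, and $|U|-d_B(v,U)\ge0.7a\ge L$ for all $v\in U$. Proposition~\ref{prop:complete} gives a completion $H$ whose $p$ new edges are available. If $i=T$, Maker takes them and wins.

Let $i<T$. Maker first takes all edges of $H\setminus F$ at the vertices $v\in U$ with $d_B(v,U)>p/30$. As $e_B(U)\le103p$, this needs fewer than $13000$ steps. It ensures (H1) for the next round, because $p-a\ge p/3$.

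If $i<T-1$, then in each of her at least $0.9a$ remaining steps she takes an edge of $H\setminus F$ that decreases $w$ the most. Adding an available edge $uv$ decreases $w$ by $s(u)+s(v)$, where $s(u)=\sum_{x:\,ux\in B}\df(x)$. Every vertex $u$ lies in $\df(u)$ edges of $H\setminus F$, so the average decrease is $2w/|H\setminus F|\ge2w/p$. Suppose that $w>100(p-a)$ at the end of her move. Since $p>2.9a$, each of these steps then decreased $w$ by more than $200(p-a)/p>130$. This gives $w\le100p+4a-117a<100(p-a)$, a contradiction.

If $i=T-1$, then $w\le100(a+r)+4a\le250r$ holds already. The at least $1.9a-13000$ remaining edges of $H\setminus F$ lie on a cycle, so they contain a matching of size $\lceil0.9a\rceil\le r$. Maker finishes her move with edges of $H\setminus F$ outside this matching. Its vertices stay open, and (H2) follows.

\medskip
\textbf{Case 3: $a>3n/4$.} Here $T=2$ and $4\le r<n/4$. In her first move Maker gives degree $2$ to every vertex $v$ with $d_B(v)\ge2$, as follows. There are at most $a$ such vertices. If $\Delta(B)\le a-L$, she chooses a set of $a$ vertices containing them and takes a cycle through this set. The cycle exists by Proposition~\ref{prop:complete}, applied in $K_a$ to the empty skeleton. If $\Delta(B)>a-L$, there are at most $2L+1$ such vertices. Proposition~\ref{prop:switch} gives an available Hamilton cycle, and she takes $a$ of its edges, including all those at these vertices. In both cases any $r$ edges of $M$ form a linear forest.

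Let $G$ be the graph of available edges after Breaker's second move. Each vertex has degree $2$ in $M$ or degree at most $a+1\le n-3$ in $B$. Hence $G$ has minimum degree at least $2$. If $2\le j<n/2$ and $j$ vertices had degree at most $j$ in $G$, then
\[
e(B)\ge j(n-1-j)-\binom j2\ge2n-7>2a,
\]
which is impossible. So for every $1\le j<n/2$, fewer than $j$ vertices of $G$ have degree at most $j$. By P\'osa's theorem~\cite{P62}, this implies that $G$ has a Hamilton cycle.

Let $F_0$ consist of the edges of this cycle at the at most $16$ vertices with $d_B(v)>n/4$. Add $r$ edges of $M$ that meet no edge of $F_0$. The resulting skeleton lies in $G$ and has at least $n/2$ open vertices, each of degree at most $n/4$ in $B$. By Proposition~\ref{prop:complete} it has a completion in $G$. Maker lacks at most $n-r=a$ of its edges, so she wins.
\end{proof}

\section{Games with Arbitrary Biases}\label{sec:ab}

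In this section we count steps instead of rounds. Put
\[
\beta=b/a\qquad\text{and}\qquad\lambda=\beta+\sqrt b .
\]

\begin{proposition}\label{prop:lower}
If $b\le n$, Breaker can prevent Maker from winning in fewer than
$N+\frac\beta4\bigl(\ln(2a+1)-1\bigr)-a-\sqrt b$ steps.
\end{proposition}

\begin{proposition}\label{prop:upper}
Let $\varepsilon\in(0,1)$, $n\ge n_0(\varepsilon)$, $a\le n$ and $b\le(1-\varepsilon)\frac{an}{a+\ln n}$. Then Maker can win within $N+\frac\beta4\ln a+O(\lambda)$ steps, where the implied constant depends only on $\varepsilon$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
If $a>n$, Maker wins in one round by Proposition~\ref{prop:switch}, and the statement holds. Otherwise divide both bounds by $a$ and use $\sqrt b/a\le1+b/a^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Breaker will \emph{seal} some vertices. Let $U$ be the set of unsealed vertices $v$ with $d_M(v)<\kappa$, and let $m=|U|$ at the start of a round. As long as $m>\sqrt b$, he chooses $s=\lfloor b/m\rfloor\le\sqrt b$ vertices of $U$, claims all free edges inside $U$ that meet them, and seals them.

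Suppose that Maker wins and that $y$ vertices are sealed in total. After a vertex $v$ is sealed, she must claim another edge at $v$. The other end of the first such edge already has degree at least $\kappa$ in $M$, because no free edge joins $v$ to a vertex of smaller degree. These edges are distinct for distinct $v$. Hence $2e(M)\ge\kappa n+y$ at the end, and she has used at least $N+y/2$ steps.

To estimate $y$, let $g(x)=\frac\beta2\ln\bigl(x+\frac\beta2+2a+\sqrt b\bigr)-\frac x{2a}$. In a round as above, $m$ drops to some $m'\ge m-2a-s$. On $[m',m]$ we have $g'\le\gamma:=\frac{\beta/2}{m+\beta/2}-\frac1{2a}$, and
\[
(2a+s)\gamma\le\Bigl(2a+\frac bm\Bigr)\frac{\beta/2}{m+\beta/2}-1=\frac bm-1\le s .
\]
Thus $s\ge\int_{m'}^m(g')_+$. The intervals $[m',m]$ cover $[\sqrt b,b]$, so
\[
y\ge g(b)-g(\sqrt b)\ge\frac\beta2\left(\ln\frac{b+\beta/2}{\beta/2+2a+2\sqrt b}-1\right)
\ge\frac\beta2\bigl(\ln(2a+1)-1\bigr)-2a-2\sqrt b .\qedhere
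\]
\end{proof}

The proof of Proposition~\ref{prop:upper} uses several earlier ideas. The greedy choice of edges in Stage~II appears in~\cite{CM,MS}. Vertices of large degree in $B$ are given priority as in~\cite{B1}, and this is analysed by the average danger argument of Gebauer and Szab\'o~\cite{GS}. For $a=1$ the last stage follows Krivelevich~\cite{K} in combining an expander with P\'osa's rotations~\cite{P76}. The two main additions are a sharp count of the vertices at which the greedy choice fails, and a way to confine the expander to $O(b)$ vertices cut out of the skeleton.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The hypothesis on $b$ says that $b+\beta\ln n\le(1-\varepsilon)n$. In particular $\lambda=o(n)$, and the claimed number of steps is less than $3n$. We may therefore restrict attention to the first $3n$ steps, during which $e(B)\le4\beta n$. Put
\[
\delta=\varepsilon/10,\qquad R=16\beta/\delta,\qquad K=9+48/\delta,\qquad m_0=1000K\lambda .
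\]
A vertex $v$ is \emph{heavy} if $d_B(v)>\delta n$. At most $R/2$ vertices become heavy.

\medskip
\textbf{Maker's strategy.} Maker maintains a skeleton $F\subseteq M$, initially empty, subject to the following rule.
\begin{itemize}
\item[($*$)] The degree in $F$ of a heavy vertex never decreases.
\end{itemize}

Let $v$ be open with $d_B(v)\le(1-\delta)n$. Let $Y$ be a set of at most $\delta n/4$ \emph{protected} vertices, which always includes $v$ and all heavy vertices. To \emph{shift at $v$}, Maker takes an available edge $vx$ with $x\notin N_F[Y]$ and adds it to $F$. Such an edge exists since $|N_F[Y]|\le3|Y|$. If this closes a cycle, she deletes from $F$ the other edge $xy$ of that cycle at $x$. Otherwise, if $d_F(x)$ now exceeds $\kappa$, she deletes any other edge $xy$ at $x$. The result is a skeleton in which $d_F(v)$ has grown by one and no other protected vertex is affected. Either the total deficiency falls, or it is unchanged and exactly one vertex $y\notin Y$ loses a unit of degree.

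The \emph{danger} of $v$ is $d_B(v)-\delta n-\beta\rho(v)$, where $\rho(v)$ is initially $0$. Whenever some open vertex has positive danger, Maker uses her next step to shift at an open vertex $v$ of maximum danger, and increases $\rho(v)$ by one. Such a step is a \emph{repair}. All other steps are \emph{regular}, and they are used in three stages.

\medskip
\textbf{Stage I.} This stage is played only if $\kappa=2$, and it ends as soon as $F$ has no isolated vertex. Maker chooses an isolated vertex and adds to $F$ an available edge from it to another isolated vertex. If there is no such edge, she adds an available edge from it to any open vertex.

\medskip
\textbf{Stage II.} Maker maintains a set $U$ of open vertices, which initially contains all of them. Write $m=|U|$ and $d(v)=d_B(v,U)$. A \emph{partner} of $u\in U$ is a vertex $v\in U$ in another component of $F$ such that $uv$ is available. Maker chooses $u\in U$ with $d(u)$ maximum.
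\begin{itemize}
\item If $u$ has no partner, she \emph{discards} $u$: she removes it from $U$ without using a step.
\item Otherwise she \emph{joins} $u$ to a partner $v$ with $d(v)$ maximum: she takes $uv$, adds it to $F$, and removes $u$ and $v$ from $U$.
\end{itemize}
After a repair, both ends of the new edge are removed from $U$ if they lie there. The stage ends as soon as $m\le m_0$.

\medskip
\textbf{Stage III.} Let $p=N-e(F)$ at the end of Stage~II. Maker wins within $2p+O(\lambda)$ further steps, as described below.

\medskip
We now verify that she can do all this. By ($*$), each vertex is repaired at most twice, so there are at most $R$ repairs. Also $\rho(v)\le1$ for open $v$. Hence before a regular step every open vertex has degree at most $\delta n+\beta\le2\delta n$ in $B$. The next claim shows that repairs are always possible.

\begin{claim}\label{cl:danger}
Before every step, $d_B(v)\le(1-\delta)n$ for all open $v$.
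\end{claim}

\begin{proof}
Suppose that the strategy has been followed so far and that step $t_1$ is to be a repair. Let $t_0,\dots,t_1$ be the maximal run of consecutive repairs ending with it. Let $v_t$ be the vertex chosen in step $t$, and put $A_t=\{v_t,\dots,v_{t_1}\}$. By ($*$), a vertex that is not open now but is open later is not heavy now. Therefore $v_t$ has maximum danger in $A_t$ just before step $t$. For the same reason, no vertex of $A_{t_0}$ has positive danger just after step $t_0-1$ (or at the start of the game, if $t_0=1$).

From that moment on, follow the average danger over $A_t$, where $t$ is the next step. A step $t<t_1$ lowers it by $\beta/|A_t|$ if $A_{t+1}=A_t$, and otherwise does not raise it. A move of Breaker just before step $t$ raises it by at most $(b+q)/|A_t|$, where $q$ counts his new edges inside $A_t$.

List $A_{t_0}$ so that each $A_t$ is an initial segment. An edge whose later end is in position $j$ contributes at most $1/j$ to the sum of the terms $q/|A_t|$. So this sum is at most $|A_{t_0}|\le R$.

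The term $b/|A_t|$ of Breaker's last move is at most $b$. For each earlier move, we cover this term by charging $\beta/|A_s|$ to each of the $a$ steps $s$ that follow it. The charge is cancelled when $A_{s+1}=A_s$. The other charged steps have distinct values $|A_s|\ge2$, so their charges sum to at most $\beta\ln n$.

Thus $v_{t_1}$ has danger at most $b+\beta\ln n+R$. Every open vertex then has degree at most $(1-\varepsilon)n+R+\delta n+\beta\le(1-\delta)n$ in $B$.
\end{proof}

\textbf{Stage I.} A repair creates at most one isolated vertex. So at most $(n+R)/2$ regular steps connect two isolated vertices. A regular step of the other kind occurs only when at most $2\delta n+1$ isolated vertices are left, so there are at most $2\delta n+1+R$ of those. Hence $e(F)\le3n/4$ throughout. There are always at least $n/4>2\delta n+1$ components, and the required edge exists.

For both values of $\kappa$, Stage~II therefore starts with $m\ge n/2$ and with total deficiency $m$.

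\medskip
\textbf{Stage II.} We need to bound the number of discards. An \emph{event} is a move of Breaker, a repair, a discard or a join. Its \emph{size} is the value of $m$ just before it. Put $\Phi=e_B(U)/m$, so that initially $\Phi\le8\beta$. At most $d(u)+2$ vertices of $U$ are not partners of $u$, so a discarded vertex has $d(u)\ge m-2$. The increase of $\Phi$ in one event is thus at most
\begin{equation}\label{eq:changes}
\begin{array}{ll@{\qquad}ll}
\dfrac bm & \text{for a move of Breaker,} & 2 & \text{for a repair,}\\[3mm]
-1+\dfrac{\Phi+1}{m-1} & \text{for a discard,} & \dfrac{2\Phi-d(u)-d(v)}{m-2} & \text{for a join.}
\end{array}
\end{equation}
The last two quantities are never positive.

\begin{claim}\label{cl:avg}
Throughout Stage~II, $\Phi\le K\lambda$.
\end{claim}

\begin{proof}
A join made when $\Phi\le K\lambda$ satisfies $d(u)+d(v)\ge3\Phi$. Indeed, suppose that $d(u)<3\Phi$. As the average degree is $2\Phi$, at least $m/2$ vertices have degree at least $\Phi$. One of them is a partner of $u$, since $d(u)+2<m/2$. So such a join lowers $\Phi$ by at least $\Phi/m$.

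Suppose that $\Phi$ exceeds $K\lambda$ for the first time, and consider the period since the last moment with $\Phi\le8\beta$. Its first event raises $\Phi$, so every join in it lowers $\Phi$ by at least $\beta/m$. Breaker's last move in the period adds at most $b/m_0\le\lambda$. Cover each of his other moves by charging $\beta/m$ to each of the $a$ following steps, where $m$ is the size of the step. Joins cancel their charges, and a repair contributes at most $3$ including its charge. Hence $\Phi\le8\beta+\lambda+3R\le K\lambda$, a contradiction.
\end{proof}

The same charging gives an estimate that we use twice. Let $f$ be positive and decreasing, and let $m_0\le x\le x'\le\infty$. Summing over the moves of Breaker of size $m\in(x,x']$, we have
\begin{equation}\label{eq:sum}
\sum f(m)\le\frac1{2a}\int_x^{x'}f+\Bigl(1+\frac Ra\Bigr)f(x).
\end{equation}
Indeed, the last move contributes at most $f(x)$. Every other move is covered by charging $f(m)/a$ to each of the following $a$ steps. The repairs receive at most $Rf(x)/a$ in total. A join of size $m$ receives at most $\frac1{2a}\int_{m-2}^mf$, and these intervals lie in $[x,x']$ and do not overlap.

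\begin{claim}\label{cl:large}
There are $O(\lambda)$ discards of size greater than $\max\{b,m_0\}$.
\end{claim}

\begin{proof}
We consider only events of such sizes. Let $\theta=100K\lambda$, and put
\[
D=\max_{v\in U}(d(v)-\theta)_+,\qquad S=\sum_{v\in U}(d(v)-\theta)_+^2,\qquad\Psi=S/m^2 .
\]
Initially $\Psi\le2\Phi\le16\beta$. By Claim~\ref{cl:avg}, at most $m/50$ vertices have $d(v)>\theta$, so $S\le mD^2/50$. If at most two vertices are removed from $U$ and $S$ falls by $s$, then $\Psi$ increases by at most
\[
5S/m^3-s/m^2\le(D^2/10-s)/m^2 .
\]
Thus a repair raises $\Psi$ by at most $1$. A join or a discard has $s\ge D^2$, and so it lowers $\Psi$ by at least $D^2/(2m^2)$.

A move of Breaker raises $\Psi$ by at most $4bD/m^2\le4$, where $D$ is measured after the move. At most $R$ of his moves are directly followed by a repair. Every other one is directly followed by a join or a discard, and we set half of that event's decrease against it. This leaves at most $(4bD-D^2/4)/m^2\le16b^2/m^2$.

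At a discard $D\ge m/2$, so the other half of the decrease is at least $1/16$. Since $\Psi\ge0$, the number $y_1$ of these discards satisfies, by~\eqref{eq:sum},
\[
\frac{y_1}{16}\le16\beta+5R+16\sum\frac{b^2}{m^2}
\le16\beta+5R+16\Bigl(\frac\beta2+1+\frac Ra\Bigr)=O(\lambda).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:small}
There are at most $\frac\beta2\ln a+O(\lambda)$ discards of size at most $b$.
\end{claim}

\begin{proof}
We may assume that $b>m_0$. Sum~\eqref{eq:changes} over the events with size in $(x,x']$, where $x\ge m_0$, and use Claim~\ref{cl:avg} and~\eqref{eq:sum}. Since $(1+R/a)b/m_0=O(\lambda)$, the discards in this range satisfy
\begin{equation}\label{eq:disc}
\sum\Bigl(1-\frac{K\lambda+1}{m-1}\Bigr)\le\frac\beta2\ln\frac{x'}x+O(\lambda).
\end{equation}
Every summand is at least $1/2$. So each range $(2^jm_0,2^{j+1}m_0]$ contains $O(\lambda)$ discards, uniformly in $j\ge0$. The sum of $(K\lambda+1)/(m-1)$ over all discards is therefore at most $\sum_j2^{-j}O(\lambda)=O(\lambda)$. Now apply~\eqref{eq:disc} with $x=m_0\ge b/a$ and $x'=b$.
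\end{proof}

The total deficiency minus $m$ starts at $0$. It is unchanged by a join, grows by one at a discard, and grows by at most two at a repair. Claims~\ref{cl:large} and~\ref{cl:small} thus give
\begin{equation}\label{eq:p}
p\le\frac\beta4\ln a+O(\lambda).
\end{equation}
Every regular step so far has increased $e(F)$, and no repair has decreased it. So at most $N-p+R$ steps have been played. It remains to verify the bound $2p+O(\lambda)$ for Stage~III.

\medskip
\textbf{Stage III for $a\ge2$.} Suppose that no repair is due and that at least two steps of the current move remain. Maker chooses a completion $H$ of $F$ and an edge $uv\in H\setminus F$. If $uv$ is available, she takes it and adds it to $F$. Otherwise Proposition~\ref{prop:switch} applies, as $d_B(u)+d_B(v)\le4\delta n$. She takes $ux$ and $vy$, and replaces $F$ by $(F\setminus\{xy\})\cup\{ux,vy\}$. In both cases $e(F)$ grows and no degree in $F$ falls. The new $F$ is a skeleton or a winning set.

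If only one step remains and no repair is due, she leaves it unused. This happens at most $1+(2p+R)/(a-1)$ times, which is $O(\lambda)$ by~\eqref{eq:p}. So she wins within $2p+O(\lambda)$ steps.

\medskip
\textbf{Stage III for $a=1$.} Now $p$, $R$ and $\lambda$ are all $O(b)$. Fix an integer $\ell=O(b)$ with $\ell\ge2p+2R+2$ and $\ell\ge10^8b$. We show that Maker wins within $10^7\ell$ further steps.

Order the vertices by listing the paths of $F$ one after another, and consider $\lfloor n/(100\ell)\rfloor$ disjoint intervals of $100\ell$ vertices. Since $e(B)\le4bn$, one of them, $A$, has degree sum at most $1600b\ell$ in $B$. At most two edges of $F$ leave $A$. During the next $10^7\ell$ steps,
\begin{equation}\label{eq:few}
\text{at most $\ell^2/4$ edges of $B$ meet $A$.}
\end{equation}
Maker plays three phases, and continues to make repairs when they are due.

\smallskip
\emph{Phase 1: building an expander.} Maker builds a graph $G$ on $A$, separate from $F$, with an edge between any two disjoint $\ell$-subsets of $A$. There are at most $3^{100\ell}$ such pairs of subsets. By~\eqref{eq:few}, each has at least $3\ell^2/4$ available edges between its two sets, while $A$ spans fewer than $5000\ell^2$ edges. So some available edge connects at least a $10^{-4}$ fraction of the pairs that are not yet connected. She takes such an edge in each regular step, and finishes within $2\cdot10^6\ell$ of them.

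At this point let $A'$ be $A$ without the heavy vertices and their neighbours in $F$. Then $|A\setminus A'|\le\ell$. Fix $X_0\subseteq A'$ of size $20\ell$. Let $S_0\subseteq A'$ be a largest set, possibly empty, with $|S_0|\le2\ell$ and $|N_G[S_0]\cap X_0|\le3|S_0|$. Every $S\subseteq A$ with $|S|\ge\ell$ has $|A\setminus N_G[S]|<\ell$, so $|S_0|<\ell$. Put
\[
W=A'\setminus S_0,\qquad X=X_0\setminus S_0,\qquad Z=W\setminus X .
\]
Then $|Z|\ge78\ell$. Comparing $S\cup S_0$ with $S_0$, we obtain
\begin{equation}\label{eq:exp}
|N_G[S]\cap X|>3|S|\qquad\text{for all $S\subseteq W$ with $1\le|S|\le\ell$.}
\end{equation}

Maker deletes from $F$ all edges meeting $W$. This respects ($*$). From now on $W$ is protected in every shift, and only vertices outside $W$ count as open or contribute to the total deficiency. Of the deleted edges, at most $2+R$ leave $A$ and at most $4\ell$ meet $A\setminus W$. So the total deficiency is at most $2p+2+R+4\ell\le5\ell$.

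\smallskip
\emph{Phase 2: attaching the skeleton to $Z$.} This phase lasts while there is an open vertex. If there is an available edge between an open vertex and a vertex of $Z$ that is isolated in $F$, Maker takes it and adds it to $F$. This lowers the total deficiency, so at most $5\ell$ vertices of $Z$ are ever used. If there is no such edge, she shifts at any open vertex. In this shift she also protects all $y$ with $d_B(y,Z)\ge\ell$. By~\eqref{eq:few} there are at most $\ell/2$ of them.

If the shift does not lower the total deficiency, it leaves an open vertex $y$ with $d_B(y,Z)<\ell$. After Breaker's reply, $y$ still has an available edge to an unused vertex of $Z$, because $\ell+b+5\ell<|Z|$. Hence of any two consecutive steps, one is a repair or lowers the total deficiency. The phase lasts at most $10\ell+2R+1$ steps.

If $\kappa=1$, then $F$ is now a matching that covers all vertices outside $W$ and some vertices of $Z$. Let $W'$ be the set of uncovered vertices, which has even size, and let $Q=\emptyset$. If $\kappa=2$, the nontrivial components of $F$ are paths with both ends in $Z$, and their interiors partition the vertices outside $W$. Let $W'=W$, and let $Q$ be the auxiliary matching on $Z$ that pairs the two ends of each path. In both cases $X\subseteq W'$. Maker wins once there is a cycle with vertex set $W'$ that contains $Q$ and otherwise consists of her edges.

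\smallskip
\emph{Phase 3: closing the cycle.} The graph $G[W']$ is connected. Indeed, each component has more than $\ell$ vertices by~\eqref{eq:exp}, and any two disjoint sets of that size are connected by an edge. Call a path or cycle in $G[W']\cup Q$ \emph{admissible} if it contains every edge of $Q$ that it meets.

Let $P=z_1\dots z_h$ be a longest admissible path. If $z_hz_i\in G$ with $z_i\in X$ and $i<h-1$, we may \emph{rotate} $P$ to $z_1\dots z_iz_hz_{h-1}\dots z_{i+1}$. This path is admissible, since $Q$ avoids $X$. Let $S$ be the set of last vertices of all paths obtained from $P$ by sequences of zero or more such rotations.

Let $x\in X$ be adjacent in $G$ to some $v\in S$. By maximality $x$ lies on $P$. We claim that $x$ or one of its neighbours on $P$ belongs to $S$. Otherwise no edge of $P$ at $x$ is ever removed, as each removed edge has an end in $S$. The successor of $x$ on a rotated path ending in $v$ is then a neighbour of $x$ on $P$. But this successor is $v$ or becomes the last vertex after one more rotation, a contradiction. Hence $|N_G[S]\cap X|\le3|S|$, and $|S|>\ell$ by~\eqref{eq:exp}.

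For each $v\in S$, reverse a rotated path ending in $v$ and repeat the argument. We find more than $\ell^2/2$ pairs that are the ends of an admissible path on $V(P)$. By~\eqref{eq:few} one of these pairs is an available edge. Maker takes it and adds it to $G$, obtaining an admissible cycle on $V(P)$.

If $V(P)=W'$, she has won. Otherwise some edge $uv$ of $G[W']$ has $u$ on the cycle and $v$ outside it. Remove an edge of the cycle at $u$ that is not in $Q$, and append $uv$ and then the edge of $Q$ at $v$, if there is one. This gives a longer admissible path. So the phase lasts at most $100\ell$ steps.

The three phases take fewer than $10^7\ell=O(\lambda)$ steps in total, which completes the proof.
\end{proof}

\section{Fair Star Factor Game}\label{sec:star}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
By~\eqref{eq:CM} and the sentence after it, we may assume that $k\ge4$ and $a\mid N_k$. We must show that Maker can win in $N_k/a$ rounds exactly when $a\ge k$.

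\medskip
\textbf{Breaker's strategy for $a<k$.} For Maker to win in round $N_k/a$, her graph before that round must be a star factor with $a$ edges removed.

If a whole star was removed, then $a=k-1$ and she must build a star on her $k$ isolated vertices. Breaker prevents this by claiming the free edges of a spanning star on them.

Otherwise $M$ has $n/k$ nontrivial components and $a$ isolated vertices, and she must attach these vertices to her incomplete stars. If an incomplete star has at least two edges, its centre is determined. Breaker then blocks the $a$ edges from this centre to the isolated vertices. If not, the incomplete stars are $a/(k-2)$ single edges. Breaker then blocks the $2a/(k-2)\le a$ edges from one isolated vertex to their ends.

\medskip
\textbf{Maker's strategy for $a\ge k$.} Maker fixes only $n/k-1$ \emph{centres}, and chooses the last centre in the final round. The \emph{need} of a centre is the number of leaves it still lacks. Let $I$ be the set of vertices that are neither centres nor leaves so far. An edge of $B$ is \emph{bad} if it lies inside $I$ or connects $I$ to a centre of positive need.

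Suppose that there is no bad edge at the start of a round, and that $a+1$ centres of positive need are given. After Breaker's move, Maker can choose $S\subseteq I$ of size $a$ meeting all bad edges. The edges between $S$ and the given centres split into $a+1$ matchings that cover $S$, and one of these is available. Taking it leaves no bad edge. We call this a \emph{clean move}.

\medskip
\textbf{Stage I.} While at least $a+1$ centres have need at least $2$, Maker makes clean moves using such centres. Afterwards a set $D$ of at most $a$ centres have need at least $2$, and all others have need $1$.

\medskip
\textbf{Stage II.} Maker completes the stars at $D$, ensuring that after each of her moves all bad edges meet $D$. In each round she fixes $c\in D$ of positive need and chooses $S\subseteq I$ of size $a$ meeting all bad edges that avoid $D$. If there are fewer than $a$ such edges, she includes in $S$ a vertex with an available edge to $c$. If some vertex of $S$ has an available edge to $c$, she attaches one such vertex to $c$, and the round is \emph{successful}. She attaches the rest of $S$ to distinct centres of need $1$ outside $D$, as in a clean move.

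The number of Breaker's edges between $D$ and $I$ starts at $0$, and it grows by at most $a$ in a successful round. In an unsuccessful round Breaker claimed no edge at $D$ and owns all edges from $c$ to $S$, so the number falls by at least $a$. There are at most $ak$ successful rounds, hence at most $2ak$ rounds in all. As $n$ is large, the required vertices and centres always exist.

\medskip
\textbf{Stage III.} Now there is no bad edge and every need is at most $1$. The total need is congruent modulo $a$ to $r:=a-k+1\ge1$. Maker makes clean moves until the set $C$ of centres of positive need has size $r$. This is possible because at least $a+r\ge a+1$ such centres remain before each of these moves. At this point $N_k/a-1$ rounds have been played and $|I|=a+1$.

Suppose that Breaker now claims $e_1$ edges inside $I$ and $e_2$ edges between $I$ and $C$. If $e_2=a$, let $x\in I$ be an end of one of these edges. Otherwise, $B[I]$ has at least $a+1-e_1>e_2$ components that are trees. One of them sends no edge of $B$ to $C$, and we let $x$ be a vertex of degree at most $1$ in it.

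In both cases at most $a-1$ edges of $B$ connect $C$ to $I\setminus\{x\}$. Since $K_{r,a}$ splits into $a$ matchings of size $r$, there is an available matching of $C$ into $I\setminus\{x\}$. If $x$ has a neighbour $u$ in $B[I]$, then all edges from $u$ to $C$ are available. By replacing one edge if necessary, we may assume that the matching covers $u$. Maker takes this matching and the $k-1$ edges from $x$ to the other uncovered vertices of $I$. These $a$ edges complete a star factor.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\textbf{Constant bias of Maker.} Theorem~\ref{thm:ab} gives the leading constant of the delay only when $a\to\infty$. Does $(\tau_{\F}(1:b)-N)/b$ converge as $b\to\infty$ with $n$ large in terms of $b$, and is the limit the same for both games? Our constants also depend on $\varepsilon$. We do not know whether the delay stays linear in $b$ throughout the slightly larger range treated in~\cite{B1,B2}.

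\medskip
\textbf{Factors.} Theorem~\ref{thm:star} and the path factor theorem of~\cite{CM} concern constant $a$. It would be interesting to extend both to all $a=a(n)$. We have also not settled the strong star factor game in the cases where Maker needs the extra round.

\end{document}
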